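\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V^*}
\newcommand{\W}{\mathcal W^*}
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Reducing subspaces of Kronecker sums of weighted shifts and essentially normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $T$ be the Kronecker sum of finitely many irreducible operators on infinite-dimensional Hilbert spaces. Suppose each summand is a weighted shift, with arbitrary bounded weights, or is essentially normal. We prove that $\{T,T^*\}'$ is spanned by the permutations of equivalent summands. In particular, for any two unilateral weighted shifts, $A\otimes I+I\otimes B$ is reducible if and only if $A$ and $B$ are unitarily equivalent. Guo and Wang had obtained this under a condition on the weights. We also find all unitary equivalences between reducing parts of two such sums, and all finite-dimensional exceptions for a pair of shifts.

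\section{Introduction}

In one variable, the reducing subspaces of the basic multiplication operators are well understood. Stessin and Zhu \cite{SZ} treated powers of weighted shifts, and Douglas, Putinar and Wang \cite{DPW} treated finite Blaschke products on the Bergman space; see \cite{GH} for an account.

In two variables, Dan and Huang \cite{DH} determined the reducing subspaces of $M_{z^k+w^l}$ on $L^2_a(\mathbb D^2)$. They observed that the self-commutator is diagonal, so that its spectral projections split the monomials into finite classes which every reducing subspace must respect. The symbols $\alpha z^k+\beta w^l$ and $\alpha z^k+\beta\bar w^l$, and some other weighted spaces, were then handled in \cite{WDH,DLS,Gu}.

All these operators have the form $A\otimes I+I\otimes B$, with $A$ and $B$ direct sums of weighted shifts. Guo and Wang \cite{GW1} took up the general problem of deciding when such an operator is reducible. They call a unilateral shift \emph{simple} if the third differences of its squared weights do not vanish. For two simple shifts, they proved that the sum is reducible exactly when the shifts are unitarily equivalent. They returned to the problem in \cite{GW2}, where $T_{z+\bar w}$ is also shown to be irreducible on $H^2(\mathbb D^2)$. As far as we know, the problem for arbitrary weights has stayed open, even for two unilateral shifts. We solve it here, for any number of summands.

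Hilbert spaces are complex and separable, and operators are bounded. Let $\W(T)$ be the von Neumann algebra generated by $T$, and put
\[
\Hom(T,S)=\{R: RT=SR,\ RT^*=S^*R\},\qquad \V(T)=\Hom(T,T).
\]
The \emph{Kronecker sum} of $A_1,\dots,A_d$ is
\[
A_1\boxplus\cdots\boxplus A_d=\sum_{j=1}^d I\otimes\cdots\otimes A_j\otimes\cdots\otimes I .
\]
A \emph{weighted shift} acts on $\ell^2(\mathbb I)$, where $\mathbb I$ is an interval of integers with at least two points. It sends $e_n$ to $\alpha_ne_{n+1}$, with $\alpha_n>0$, when $n,n+1\in\mathbb I$, and it kills the last basis vector if there is one. This covers unilateral shifts, their adjoints, bilateral shifts and finite shifts. Such an operator is irreducible unless $\mathbb I=\mathbb Z$ and the weights are periodic \cite{Sh}.

Let $\mathcal S$ be the class of irreducible operators on infinite-dimensional spaces which are weighted shifts or have compact self-commutator. Write $A\approx B$ if $A$ is unitarily equivalent to $B+cI$ for some $c\in\C$. For two weighted shifts this forces $c=0$, because their spectra are rotation invariant.

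Given $A_1,\dots,A_d\in\mathcal S$, let $d_1,\dots,d_r$ be the sizes of their $\approx$-classes. We may assume that the operators in one class act on the same space and differ by scalars. Then $\Gamma=S_{d_1}\times\cdots\times S_{d_r}$ acts by permuting tensor factors, and it commutes with the Kronecker sum. Our main theorem says that there are no other symmetries.

\begin{thm}\label{main}
Let $A_1,\dots,A_d\in\mathcal S$ and $T=A_1\boxplus\cdots\boxplus A_d$. Then
\[
\V(T)=\operatorname{span}\Gamma\cong\bigoplus_{\pi\in\widehat\Gamma}M_{\dim\pi}(\C).
\]
Thus the minimal reducing subspaces of $T$ are the ranges of the minimal projections of the group algebra $\C[\Gamma]$.
\end{thm}

\begin{cor}
The operator $T$ is irreducible if and only if every $d_\kappa=1$, and $\V(T)$ is abelian if and only if every $d_\kappa\le2$. For arbitrary unilateral weighted shifts $A$ and $B$, the operator $A\boxplus B$ is irreducible if they are not unitarily equivalent. If $A=B$, its only nontrivial reducing subspaces are the symmetric and the antisymmetric tensors.
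\end{cor}

The second theorem compares two Kronecker sums. Let $\Pi_\sigma$ move the $j$-th tensor factor to place $\sigma(j)$.

\begin{thm}\label{hom}
Let $T=A_1\boxplus\cdots\boxplus A_d$ and $S=B_1\boxplus\cdots\boxplus B_e$, with all summands in $\mathcal S$. If $d\ne e$, then $\Hom(T,S)=0$. If $d=e$, then $\Hom(T,S)$ is spanned by the operators $\Pi_\sigma(U_1\otimes\cdots\otimes U_d)$, where $\sigma\in S_d$ and the $U_j$ are unitaries with
\[
U_jA_jU_j^*=B_{\sigma(j)}+c_jI,\qquad c_1+\cdots+c_d=0 .
\]
\end{thm}

So any nonzero reducing part of $T$ determines the summands, up to order and scalars.

\begin{cor}\label{sums}
Let each $A_j$ be a finite direct sum of weighted shifts in $\mathcal S$. Then $\V(A_1\boxplus\cdots\boxplus A_d)$ is spanned by the operators $\Pi_\sigma(R_1\otimes\cdots\otimes R_d)$ with $R_j\in\Hom(A_j,A_{\sigma(j)})$. For two summands,
\[
\dim\V(A\boxplus B)=\dim\V(A)\,\dim\V(B)+\big(\dim\Hom(A,B)\big)^2 .
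\]
\end{cor}

\begin{exam}
Take any tensor product of weighted Hardy spaces on which the coordinate multipliers are bounded. Corollary \ref{sums} applies to $\sum_j a_jM_{z_j}^{k_j}$ with $a_j\neq0$ and $k_j\geq1$, and any of the terms may be replaced by its adjoint. For $M_{z^k+w^l}$ it gives dimension $kl+\gcd(k,l)^2$ on the Bergman space and $2k^2l^2$ on the Hardy space, in agreement with \cite{DH}.
\end{exam}

\begin{rem}
Irreducibility of the summands is not enough. Let $A$ be the unweighted unilateral shift on $H$, and let $B$ be the restriction of $A\boxplus A$ to $\Lambda^2H$. By the two theorems, $B$ is irreducible and $B\not\approx A$. Yet $\Lambda^3H$ reduces $A\boxplus B$. Infinite dimension is needed as well; see Theorem \ref{finite}.
\end{rem}

The proof starts from the idea of \cite{DH}. We let the spectral projections of the self-commutator act on operators instead of vectors, and we repeat this until nothing splits further. The classes of weights so obtained obey a reversible recurrence, which forces them to be finite. This replaces the computations with particular weights.

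Some other ingredients have precedents. Splitting a raising operator by eigenvalues of the adjoint action is standard in quantum control \cite{SFS}. Our use of weak limits is in the spirit of Olshanski's work \cite{Ol}. Section 3 is related to the classification of finitary Lie algebras \cite{Ba}, but does not use it.

Section 2 introduces a Lie algebra attached to $T$ and proves that the classes are finite. Section 3 finds the structure of this Lie algebra and proves Theorem \ref{main}. Section 4 treats unitary equivalence and finite shifts.

\section{Some preliminary lemmas}

Fix irreducible operators $A_j$ on $H_j$, $1\le j\le m$, each a weighted shift or essentially normal, and fix $1\le d\le m$. Put
\[
\HH=\bigoplus_jH_j,\qquad \A=\bigoplus_jA_j,\qquad h=\A^*\A-\A\A^* .
\]
For a block diagonal operator $X=\bigoplus_jX_j$, put $\supp X=\{j:X_j\ne0\}$ and
\[
\Sigma(X)=(X_1\boxplus\cdots\boxplus X_d)\oplus(X_{d+1}\boxplus\cdots\boxplus X_m),
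\]
where the second term is omitted if $d=m$. Define
\[
\LL=\Big\{X\in\bigoplus_jB(H_j):\ \Sigma(X)\in\W(\Sigma(\A))\Big\}.
\]
The map $\Sigma$ is weak$^*$ continuous and preserves adjoints and commutators. Hence $\LL$ is a weak$^*$ closed self-adjoint Lie algebra containing $\A$. It is also closed under certain limits of products.

\begin{lem}\label{prod}
Let $X_n,Y_n\in\LL$ be bounded sequences tending weakly to $0$. If $X_nY_n\to Z$ weakly, then $Z\in\LL$.
\end{lem}
\begin{proof}
The difference $\Sigma(X_n)\Sigma(Y_n)-\Sigma(X_nY_n)$ is a finite sum of terms in which components of $X_n$ and $Y_n$ act on different tensor factors. These terms are bounded, and testing on elementary tensors shows that they tend weakly to $0$. So $\Sigma(Z)$ is the weak limit of $\Sigma(X_n)\Sigma(Y_n)\in\W(\Sigma(\A))$.
\end{proof}

\begin{lem}\label{avg}
Let $K,X\in\LL$, $K=K^*$, and $\mu\in\mathbb R$. Let $Q_\lambda$ be the projection onto $\ker(K-\lambda)$. There is $X^{(\mu)}\in\LL$ with $\|X^{(\mu)}\|\le\|X\|$ such that
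\[
X^{(\mu)}=\sum_\lambda Q_{\lambda+\mu}XQ_\lambda
\]
on every $H_j$ on which $K$ is diagonalizable.
\end{lem}
\begin{proof}
We have $e^{isK}Xe^{-isK}=e^{is\operatorname{ad}K}X\in\LL$. Take a weak$^*$ cluster point, as $t\to\infty$, of
\[
\frac1t\int_0^te^{-is\mu}e^{isK}Xe^{-isK}\,ds,
\]
and test it on eigenvectors of $K$.
\end{proof}

Call $j$ a \emph{shift index} if $A_j$ is a weighted shift, and realize it on $\ell^2(\mathbb I_j)$. Its \emph{edges} are the elements of $\E_j=\{n:n,n+1\in\mathbb I_j\}$. Put $x_n=\alpha_n^2$ for $n\in\E_j$, and $x_n=0$ for all other integers. Let $\E$ be the disjoint union of the $\E_j$.

For $C\subseteq\E$, let $E_C$ be the direct sum of the shifts, with all weights outside $C$ replaced by $0$. A \emph{lift} of $C$ is an $X\in\LL$ with $\|X\|\le\|\A\|$ which agrees with $E_C$ at every shift index. A partition of $\E$ is \emph{admissible} if each of its classes has a lift.

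The trivial partition is admissible. The common refinement of a chain of admissible partitions is admissible too: each of its classes is the intersection of a chain of classes, and we take a weak$^*$ cluster point of their lifts. By Zorn's lemma, there is an admissible partition with no proper admissible refinement. Fix one and call its classes \emph{colors}.

Let $\epsilon_C$ be a basis vector for each color $C$. Along each shift, put $v_n=x_n\epsilon_C$ if the edge $n$ has color $C$, and $v_n=0$ if $n$ is not an edge.

\begin{lem}\label{rec}
For each color $C$ there is a vector $w(C)$ such that
\begin{equation}\label{recur}
v_{n+1}-2v_n+v_{n-1}=w(C)\qquad\text{for every edge } n\in C .
\end{equation}
\end{lem}
\begin{proof}
Let $C,C'$ be colors with lifts $X,X'$, and put $y=x1_{C'}$. Let $K\in\LL$ be the real part of $[\A^*,X']$. At each shift index,
\[
Ke_n=(y_n-y_{n-1})e_n .
\]
By Lemma \ref{avg}, $X^{(\mu)}$ is a lift of $\{n\in C:y_{n+1}-2y_n+y_{n-1}=\mu\}$. These sets give an admissible refinement, so $y_{n+1}-2y_n+y_{n-1}$ is constant on $C$. This number is the $\epsilon_{C'}$-coordinate of the left side of (\ref{recur}).
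\end{proof}

Let $-\beta_C$ be the $\epsilon_C$-coordinate of $w(C)$. The other colors occurring in $w(C)$ are exactly the other colors adjacent to any given edge of color $C$.

\begin{lem}\label{two}
Suppose at least two colors occur in $\E_j$. Then each edge $n\in\E_j$ has a neighbor of another color. If $n$ has color $C$, then $x_n=\beta_C$ when $n$ has a neighbor of color $C$, and $x_n=\beta_C/2$ otherwise.
\end{lem}
\begin{proof}
Since $\E_j$ is an interval, some edge of color $C$ in $\E_j$ has a neighbor of another color. Hence every edge of color $C$ has one. If $n$ has no neighbor of color $C$, then (\ref{recur}) gives $2x_n=\beta_C$. If $n$ and $n+1$ both have color $C$, then
\[
2x_n-x_{n+1}=\beta_C=2x_{n+1}-x_n,
\]
so $x_n=x_{n+1}=\beta_C$.
\end{proof}

\begin{lem}\label{fin}
If $\E_j$ is infinite, then each color occurs only finitely often in $\E_j$.
\end{lem}
\begin{proof}
Suppose first that only one color occurs. By (\ref{recur}), $x_n$ agrees with a polynomial of degree at most $2$ on $\E_j$ and at the integers adjacent to $\E_j$. Being bounded, this polynomial is a positive constant. So $\E_j=\mathbb Z$ and the weights are constant, contrary to irreducibility.

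Now suppose that at least two colors occur, and that $C$ occurs infinitely often. Only finitely many colors are adjacent to $C$. By Lemma \ref{two}, the pair $(v_n,v_{n+1})$ takes finitely many values for $n\in C\cap\E_j$. Hence there are edges $n$ and $n+p$, $p\ge1$, with
\[
(v_n,v_{n+1})=(v_{n+p},v_{n+p+1}).
\]
When $v_k\ne0$, equation (\ref{recur}) determines each of $v_{k-1},v_{k+1}$ from the other and $v_k$. Suppose that $k$ and $k+p$ are edges and $(v_k,v_{k+1})=(v_{k+p},v_{k+p+1})$. We check that the same holds for $k\pm1$.

The integer $k+1$ lies between $k$ and $k+p$, so it is an edge. Then $v_{k+p+1}=v_{k+1}\neq0$, and (\ref{recur}) gives $v_{k+2}=v_{k+p+2}$. In the other direction, (\ref{recur}) gives $v_{k-1}=v_{k+p-1}$, which is nonzero since $k+p-1$ is an edge.

By induction, $\E_j=\mathbb Z$ and the weights have period $p$. Translation by $p$ is then a nonscalar unitary commuting with $A_j$, a contradiction.
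\end{proof}

\begin{cor}\label{cpt}
If $j$ is a shift index, there is a compact $Y\in\LL$ with $Y_j\ne0$.
\end{cor}
\begin{proof}
Let $X$ be a lift of a color $C$. Then $[h,X]$ is compact, since $E_C$ has finite rank and $h$ is compact at the indices which are not shift indices. Suppose that its $j$-th component vanishes for every $C$. Summing over $C$ shows that $h_j$ commutes with $A_j$, so $h_j$ is a scalar. A scalar commutator is zero. Thus $A_j$ is normal, which is impossible.
\end{proof}

\section{Minimal reducing subspaces}

In this section all $A_j$ belong to $\mathcal S$. Then
\begin{equation}\label{nofd}
\text{no nonzero finite-dimensional subspace of $\HH$ reduces $\A$,}
\end{equation}
because the projection of such a subspace to $H_j$ would reduce $A_j$.

\begin{lem}\label{pos}
Let $K=K^*\in\LL$ be nonzero and of finite rank, with eigenprojections $Q_\lambda$. There are a nonzero eigenvalue $\mu$ of $K$ and a sequence $X_n\in\LL$, orthonormal for the Hilbert--Schmidt inner product, such that
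\[
X_n=Q_\mu X_nQ_0+Q_0X_nQ_{-\mu},
\]
and $X_nX_n^*$ converges weakly to a nonzero positive $Z\in\LL$ with $Z=Q_\mu ZQ_\mu$.
\end{lem}
\begin{proof}
By Lemma \ref{avg}, $\LL$ is the finite sum of the spaces $\LL_\mu=\{X\in\LL:[K,X]=\mu X\}$. The space $\mathfrak m=\sum_{\mu\ne0}\LL_\mu$ consists of finite rank operators.

We claim that $\mathfrak m$ is infinite-dimensional. Since $\LL=\LL_0+\mathfrak m$ and $[\LL_0,\mathfrak m]\subseteq\mathfrak m$, the space $\mathfrak a=\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal of $\LL$. The span of the ranges of its elements is invariant under $\LL$, because $XY\xi=[X,Y]\xi+YX\xi$. If $\dim\mathfrak m<\infty$, this span is finite-dimensional, hence zero by (\ref{nofd}). Then $K$ commutes with $\LL$, and its range contradicts (\ref{nofd}). This proves the claim.

So some $\LL_\mu$ with $\mu\ne0$ is infinite-dimensional. The condition $(I-Q_0)X(I-Q_0)=0$ defines a subspace of finite codimension in it. Choose an orthonormal sequence $X_n$ in this subspace. It has the stated form, is bounded, and tends weakly to $0$. After passing to a subsequence, and if necessary replacing $X_n,\mu$ by $X_n^*,-\mu$, we have $\|Q_\mu X_n\|_2^2\ge\frac12$. Now
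\[
X_nX_n^*=Q_\mu X_nX_n^*Q_\mu+Q_0X_nQ_{-\mu}X_n^*Q_0 .
\]
The last term tends weakly to $0$, since $Q_{-\mu}$ has finite rank. Along a subsequence, the first term converges to some $Z\ge0$ of trace at least $\frac12$. Lemma \ref{prod} gives $Z\in\LL$.
\end{proof}

Call a nonzero finite rank projection $P\in\LL$ \emph{minimal} if every $Y\in\LL$ with $Y=PYP$ is a multiple of $P$.

\begin{lem}\label{exist}
If $Y\in\LL$ is compact and nonzero, there is a minimal projection $P$ with $\supp P\subseteq\supp Y$.
\end{lem}
\begin{proof}
We may assume $Y=Y^*$. By (\ref{nofd}), $Y$ does not commute with $\A$. Apply Lemma \ref{avg} with $K=Y$. Then $\A^{(\mu)}\ne0$ for some $\mu\ne0$. As $Y$ is compact, the sum defining $\A^{(\mu)}$ has finitely many nonzero terms, each of finite rank. Also $\supp\A^{(\mu)}\subseteq\supp Y$.

Apply Lemma \ref{pos} to the real or the imaginary part of $\A^{(\mu)}$. It follows that $\LL$ contains nonzero positive finite rank operators with support in $\supp Y$. Let $Z$ be one of least rank. Lemma \ref{pos}, applied to $Z$, shows that $Z$ has only one nonzero eigenvalue. So its range projection $P$ lies in $\LL$.

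Let $X=PXP\in\LL$ be self-adjoint, with least eigenvalue $t$ on $P\HH$. Then $X-tP$ is positive and has smaller rank than $Z$, so $X=tP$.
\end{proof}

\begin{prop}\label{block}
Let $P$ be a minimal projection and $J=\supp P$. The spaces $H_j$, $j\in J$, can be identified with one Hilbert space $\KK$ so that the following hold.
\begin{itemize}
\item[(i)] For $Y\in B(\KK)$, the operator $Y^J$, equal to $Y$ at the indices in $J$ and to $0$ elsewhere, belongs to $\LL$.
\item[(ii)] For $X\in\LL$, the components $X_j$, $j\in J$, differ from one another by scalars.
\end{itemize}
\end{prop}
\begin{proof}
Put $P^\perp=I-P$. By Lemma \ref{avg}, for $X\in\LL$ the operators $PXP^\perp$, $P^\perp XP$ and $PXP+P^\perp XP^\perp$ lie in $\LL$. By Lemma \ref{pos} and minimality, after rescaling, there is a bounded weakly null sequence $X_n=PX_nP^\perp\in\LL$ with $X_nX_n^*\to P$.

\medskip\noindent\textbf{Claim:} $PYP\in\C P$ for every compact $Y\in\LL$.

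Indeed, with $Y_0=PYP+P^\perp YP^\perp$,
\[
[Y_0,X_n]X_n^*=PYP\,X_nX_n^*-X_nYX_n^*\longrightarrow PYP
\]
weakly, because $Y$ is compact. By Lemma \ref{prod}, $PYP\in\LL$, and minimality proves the claim.

\medskip
Put $\KK=\C P+P^\perp\LL P\subseteq\LL$. For $U,V\in P^\perp\LL P$, the claim gives $V^*U=P[V^*,U]P\in\C P$. Hence $UV^*=V^*U-[V^*,U]\in\LL$. It follows that, for all $U,V\in\KK$,
\[
V^*U=\langle U,V\rangle P,\qquad UV^*\in\LL ,
\]
where the first equation defines an inner product. Its norm is the operator norm, so $\KK$ is a Hilbert space. It is infinite-dimensional, as it contains every $X_n^*$.

Let $F=P\HH$. The map $\xi\otimes U\mapsto U\xi$ identifies $F\otimes\KK$ isometrically with a subspace of $\HH$. The operators $UV^*$ vanish on its orthogonal complement, and on it they give $I\otimes Y$ for all rank one $Y$. Since $\LL$ is weak$^*$ closed,
\begin{equation}\label{diag}
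(I\otimes B(\KK))\oplus0\subseteq\LL .
\end{equation}
For $X\in\LL$, $U\in\KK$ and $\xi\in F$,
\[
XU\xi=U(PXP\xi)+([X,U]P)\xi .
\]
Here $[X,U]P\in\KK$ by the claim, since $[X,U]$ has finite rank. Thus $F\otimes\KK$ reduces $\LL$, and on it
\begin{equation}\label{split}
X=X'\otimes I+I\otimes X'',\qquad X'=PXP|_F,\quad X''U=[X,U]P .
\end{equation}
All these operators are block diagonal. So $F=\bigoplus_{j\in J}F_j$, and $F_j\otimes\KK$ is a nonzero reducing subspace of $A_j$. It therefore equals $H_j$.

It remains to show that $\dim F_j=1$, for then (\ref{diag}) and (\ref{split}) are (i) and (ii). Note that if $X'_j\otimes I+I\otimes X''$ is compact, then $X'_j$ is a scalar. To see this, take $\xi\perp\eta$ in $F_j$ and an orthonormal sequence $U_n$ in $\KK$. The matrix entry between $\xi\otimes U_n$ and $\eta\otimes U_n$ equals $\langle X'_j\xi,\eta\rangle$ and tends to $0$.

Let $j$ be a shift index. Each $(E_C)_j$ is a finite rank component of an element of $\LL$, so it lies in $I\otimes B(\KK)$. The weak$^*$ sum of these operators is $A_j$. Irreducibility gives $\dim F_j=1$.

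For any other $j\in J$, write $A_j=a\otimes I+I\otimes G$. Then
\[
h_j=[a^*,a]\otimes I+I\otimes[G^*,G]
\]
is compact. So $[a^*,a]$ is a scalar matrix of trace zero, and $a$ is normal. Again irreducibility gives $\dim F_j=1$.
\end{proof}

\begin{prop}\label{part}
There are minimal projections whose supports $J_1,\dots,J_s$ form a partition of $\{1,\dots,m\}$.
\end{prop}
\begin{proof}
Take a maximal family of minimal projections with disjoint supports, and suppose that some indices are not covered. If an uncovered shift index $j$ exists, take $Y$ from Corollary \ref{cpt}. Otherwise take $Y=h$. In both cases, the restriction of $Y$ to the uncovered indices is compact and nonzero.

On each $J_\kappa$, the components of $Y$ are equal. This follows from Proposition \ref{block}(ii): compact operators which differ by scalars are equal, and operators which differ by scalars have the same self-commutator. By Proposition \ref{block}(i), we can subtract these components and stay in $\LL$. Lemma \ref{exist} then yields a minimal projection supported on the uncovered indices, against maximality.
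\end{proof}

The last lemma is Schur--Weyl duality in Hilbert space, which goes back to Segal \cite{Se}. We use the classical theorem that the commutant of $\mathfrak{gl}_n$ on $(\C^n)^{\otimes k}$ is spanned by the permutations, and that these are linearly independent for $n\ge k$.

\begin{lem}\label{sw}
Let $R$ act on $\bigotimes_\kappa\KK_\kappa^{\otimes k_\kappa}$, where each $\KK_\kappa$ is infinite-dimensional. Suppose that, for all $\kappa$ and $Y\in B(\KK_\kappa)$, it commutes with $Y\boxplus\cdots\boxplus Y$ acting on the $\kappa$-th group of factors. Then $R$ lies in the span of $\prod_\kappa S_{k_\kappa}$.
\end{lem}
\begin{proof}
Choose projections $p_{\kappa,n}$ of rank $n$ increasing to the identity of $\KK_\kappa$. The spectral projection of $p_{\kappa,n}\boxplus\cdots\boxplus p_{\kappa,n}$ for the eigenvalue $k_\kappa$ is $p_{\kappa,n}^{\otimes k_\kappa}$. So $R$ commutes with $\bigotimes_\kappa p_{\kappa,n}^{\otimes k_\kappa}$. On the range of this projection, $R$ is a combination of permutations by the classical theorem. For large $n$ the coefficients are unique, hence independent of $n$.
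\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Take $m=d$. Every $R\in\V(T)$ commutes with $\Sigma(\LL)$. By Propositions \ref{block} and \ref{part} and Lemma \ref{sw}, $R$ is a combination of permutations preserving each $J_\kappa$. By Proposition \ref{block}(ii), each $J_\kappa$ lies in a single $\approx$-class. Hence
\[
\dim\V(T)\le\prod_\kappa|J_\kappa|!\le|\Gamma| .
\]
On the other hand, the elements of $\Gamma$ are linearly independent members of $\V(T)$. So they span it. \hfill$\square$

\section{Unitarily equivalent reducing subspaces}

\noindent\textbf{Proof of Theorem \ref{hom}.}
The listed unitaries clearly belong to $\Hom(T,S)$. For the converse, put $m=d+e$ and $A_{d+i}=B_i$, so that $\Sigma(\A)=T\oplus S$. Write $\Sigma=\Sigma_1\oplus\Sigma_2$. A nonzero $R\in\Hom(T,S)$ is a corner of an element of $\V(T\oplus S)$. Therefore
\begin{equation}\label{int}
R\,\Sigma_1(X)=\Sigma_2(X)\,R,\qquad X\in\LL .
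\end{equation}
Use Propositions \ref{block} and \ref{part} to write $H_j=\KK_\kappa$ and $A_j=G_\kappa+b_jI$ for $j\in J_\kappa$.

Taking $X=I^{J_\kappa}$ in (\ref{int}) shows that $J_\kappa$ has equally many indices $\le d$ and $>d$. So $d=e$. After reordering the factors, $T$ and $S$ act on the same space and $\Sigma_1(Y^{J_\kappa})=\Sigma_2(Y^{J_\kappa})$ for all $Y$. By Lemma \ref{sw}, $R$ is a combination of permutations which respect the $J_\kappa$.

Finally, take $X=\A-\sum_\kappa G_\kappa^{J_\kappa}$ in (\ref{int}). This gives $\sum_{j\le d}b_j=\sum_{j>d}b_j$. So each of these permutations has the stated form, with $c_j=b_j-b_{d+\sigma(j)}$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{sums}.}
The Kronecker sum is a finite direct sum of Kronecker sums of shifts in $\mathcal S$. Apply Theorem \ref{hom} to each block of an operator in its commutant; here all $c_j$ vanish. This gives the spanning set.

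For $d=2$, the operators obtained are those of $\V(A)\otimes\V(B)$, and those of $\Hom(A,B)\otimes\Hom(B,A)$ followed by the flip. In each block the two kinds are linearly independent. The dimension formula follows. \hfill$\square$

\medskip
Finite shifts behave differently, and the recurrence (\ref{recur}) locates all exceptions for two summands. Kronecker sums of matrices are studied in \cite{GPPR}, and the Lie algebras that appear below are familiar from the classification in \cite{Ka}.

\begin{thm}\label{finite}
Let $A$ and $B$ be irreducible weighted shifts, with $A$ finite. Then $A\boxplus B$ is reducible if and only if $B$ is finite and the two sequences of squared weights satisfy one of the following.
\begin{itemize}
\item[(i)] They are equal, or one is the reverse of the other.
\item[(ii)] They are $(cn(M-n))_{0<n<M}$ and $(cn(N-n))_{0<n<N}$, with the same $c>0$.
\item[(iii)] They are $(a,b,a)$ and $(b,2a,2a,b)$, in some order, with $a,b>0$.
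\end{itemize}
\end{thm}
\begin{proof}
In each listed case, $A$ and $B$ are, up to unitary equivalence, the images of one element under two nontrivial irreducible $*$-representations of a simple Lie algebra. In (i) these are the standard representation of $\mathfrak{sl}_M$ and either itself or its dual. In (ii) they are representations of $\mathfrak{sl}_2$. In (iii) they are the $4$- and $5$-dimensional representations of $\mathfrak{sp}_4\cong\mathfrak{so}_5$, and the element is $\sqrt a\,E_{\rm short}+\sqrt b\,E_{\rm long}$ in terms of Chevalley generators. Such a tensor product is reducible by Weyl's dimension formula.

Conversely, let $A\boxplus B$ be reducible, and use Section 2 with $m=d=2$. If the shifts had no color in common, then $A\oplus0$ would be a sum of operators $E_C\in\LL$. Then $A\otimes I$ and $I\otimes B$ would lie in $\W(A\boxplus B)$, forcing irreducibility. So they share a color. Since $w(C)$ determines the colors adjacent to $C$, they share all colors. By Lemma \ref{fin}, $B$ is finite. If there is only one color, (\ref{recur}) gives (ii).

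Suppose there are at least two colors, and join two colors if they occur on adjacent edges. The resulting graph is connected, its degrees are at most $2$, and the color of an end edge has degree $1$. So it is a path $C_0,\dots,C_r$, and every end edge has color $C_0$ or $C_r$. Write $\epsilon_i$ for $\epsilon_{C_i}$.

By Lemma \ref{two} and (\ref{recur}), the color of an end edge determines the whole sequence read from that end. So (i) holds if an end of $A$ and an end of $B$ have the same color. Otherwise, we may assume that both ends of $A$ have color $C_0$ and both ends of $B$ have color $C_r$. Let $a$ and $b$ be their respective squared weights. The first edge of $B$ gives
\[
w(C_r)=-2b\,\epsilon_r+t\,\epsilon_{r-1},
\]
where $t$ is the second squared weight of $B$.

Suppose $r\ge2$. Then every edge of color $C_{r-1}$ has squared weight $t$, and its neighbor of color $C_r$ has squared weight $b$. So an edge of $A$ of color $C_r$ has squared weight $b$, and by Lemma \ref{two} it has no neighbor of its own color. It is not an end edge, so it has two neighbors of color $C_{r-1}$. This gives $2t=t$, which is absurd.

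Hence $r=1$ and $w(C_0)=-2a\,\epsilon_0+s\,\epsilon_1$. By Lemma \ref{two}, $s\in\{b,2b\}$ and $t\in\{a,2a\}$. The sequence $v_n$ for $A$ begins with
\[
a\epsilon_0,\qquad s\epsilon_1,\qquad (t-a)\epsilon_0+2(s-b)\epsilon_1 .
\]
The third term is nonzero, since $A$ does not end with $C_1$, and it is a multiple of one basis vector. So $(s,t)=(b,2a)$ or $(2b,a)$. Interchanging $A$ and $B$ exchanges these two cases. In the first, (\ref{recur}) produces $(a,b,a)$ and $(b,2a,2a,b)$, which is (iii).
\end{proof}

Together, Theorems \ref{main} and \ref{finite} decide the reducibility of $A\otimes I+I\otimes B$ for every pair of scalar weighted shifts, since the sum is reducible whenever $A$ or $B$ is.

\end{document}
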